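\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\vare}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cur}[1]{[\![#1]\!]}

\begin{document}

\title[A short construction of an $\Fm$ limit with no geodesics]
{A short construction of an intrinsic flat limit with no geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Basilio, Kazaras, and Sormani: for $m\ge2$,
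the unit $m$-sphere with its chordal distance is an intrinsic flat limit of closed
oriented Riemannian manifolds, which can be taken to have positive scalar
curvature when $m\ge3$. The tunnels in the construction are given by one explicit
formula, and the flat distance to the limit is bounded by one straight-line
homotopy. The proof needs neither pipe filling nor any earlier tunnel theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A theorem of Gromov from 1981 says that geodesics survive Gromov-Hausdorff
convergence: in a compact limit of closed Riemannian manifolds, any two points are
joined by a curve whose length is their distance \cite{Gromov-1981}. The unit sphere
$\sphere^m\subset\E^{m+1}$ with the chordal distance $d_\E(x,y)=|x-y|$ is therefore
not such a limit. The midpoint of a chord never lies on the sphere, so no two
distinct points of $(\sphere^m,d_\E)$ are joined by a geodesic.

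The intrinsic flat distance $d_\Fm$ of Sormani and Wenger \cite{SW} behaves
differently. It compares oriented spaces by the volume needed to fill the gap
between them, and so a thin tunnel can vanish in the limit while still affecting
the distances between the points that remain. We recall the definition in
Section~\ref{S:background}. Examples in \cite{SW} show that limits may be
disconnected, and it was then asked whether they are at least locally geodesic.
Basilio, Kazaras, and Sormani answered this with the following theorem, of which we
give a new proof.

\begin{thm}[{\cite[Theorem 1.1]{BKS}}]\label{T:main}
Let $m\ge2$. The integral current space
\[
M_\infty=\Big(\sphere^m,\ d_\E,\ \int_{\sphere^m}\Big)
\]
is the intrinsic flat limit of a sequence of closed oriented Riemannian
$m$-manifolds $M_j$. When $m\ge3$, every $M_j$ can be taken to have positive scalar
curvature.
\end{thm}

\begin{cor}[\cite{BKS}]
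In every dimension $m\ge2$ there is an intrinsic flat limit of closed oriented
Riemannian manifolds in which no two distinct points are joined by a geodesic.
\end{cor}

The geometric idea is that of \cite{BKS}, and we keep it. One attaches thin tunnels
to the round sphere at a dense collection of pairs of points, each tunnel about as
long as the corresponding chord. What we simplify are the two difficult steps:
building the tunnels and proving convergence.

Tunnels of positive scalar curvature go back to Gromov-Lawson \cite{GL} and
Schoen-Yau \cite{SY}. Control of their length and volume was obtained in
\cite{BDS,Dod}. The construction of Dodziuk \cite{Dod}, which is the one used in
\cite{BKS}, bends a curve through an inductively chosen sequence of circular arcs,
estimates the total length, and then smooths the result. We write the tunnel as a
conformal cylinder $r(s)^2(ds^2+g_{\sphere^{m-1}})$ and substitute
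$r'/r=-\tanh\phi$. Positivity of the scalar curvature then becomes
\[
\phi'>-\frac{m-2}{2}.
\]
The round sphere is $\phi(s)=s$ and a straight cylinder is $\phi=0$, so it is enough
to let $\phi$ descend from the one to the other with a gentle slope. This inequality
is the Gromov-Lawson bending condition in different variables; for a treatment of
that condition by a differential equation, see \cite{EF}. Conformal descriptions of
necks are also classical \cite{SY,Kob}.

Convergence is proved in \cite{BKS} by extending the pipe-filling technique from the
appendix of \cite{SW}. The tunnels are traded for threads one at a time, and a
convergence theorem for biLipschitz distances \cite[Theorem A.1]{HLS} is applied to
the resulting spheres with threads. Theorem~\ref{T:main} has since been refined by
Sweeney \cite[Theorem 8.1]{Swe}, who improved the scalar curvature bound, and
generalized by Krandel and Sweeney \cite{KS}, who allow other base manifolds and
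other limit distances. Both of these proofs use the pipe-filling theorem of
\cite{BKS} together with a quantitative tunnel theorem. We compare the manifold with
$M_\infty$ directly, and all tunnels enter the estimate at once through their total
volume.

Section~\ref{S:filling} contains this comparison, Theorem~\ref{T:filling}. It has the
same form as an estimate of Lakzian and Sormani for two Riemannian manifolds
\cite[Theorem 4.6]{LS}, but it applies to $M_\infty$, which is not a length space.
Its proof combines three standard devices: the gluing of two metric spaces along a
correspondence \cite[Section 7.3]{BBI}, the Kuratowski embedding, and the homotopy
formula for currents \cite[4.1.9]{Fed}. In Section~\ref{S:construction} we build the
tunnels [Lemma~\ref{L:tunnel}] and attach them [Definition~\ref{D:M}]. In
Section~\ref{S:convergence} we estimate distances [Proposition~\ref{P:dist}] and
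deduce Theorem~\ref{T:main}.

\section{Background}\label{S:background}

This section lists the standard facts on which the proof rests. We write $d_M$ for
the length distance of a Riemannian manifold $M$, and $B_p(\rho)$ for an open
geodesic ball in the round sphere $\sphere^m$.

\subsection{Review of integral currents}

We use the currents of Ambrosio and Kirchheim \cite{AK}. Let $P$ be a compact
oriented Riemannian $k$-manifold, possibly with boundary and corners. Let $F$ map $P$
to a complete metric space $Z$, and suppose that $F$ is $\lambda$-Lipschitz for the
length distance on each component of $P$. Then
\[
F_\#\cur{P}(f,\pi_1,\dots,\pi_k)
=\int_P (f\circ F)\,d(\pi_1\circ F)\wedge\dots\wedge d(\pi_k\circ F)
\]
is an integral $k$-current on $Z$, whose boundary and mass satisfy
\begin{equation}\label{E:push}
\partial F_\#\cur{P}=F_\#\cur{\partial P},
\qquad
\mass\big(F_\#\cur{P}\big)\le\lambda^k\vol(P).
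\end{equation}
See \cite[Sections 2--4]{AK}.

\subsection{Review of the intrinsic flat distance}

A closed connected oriented Riemannian manifold $M$ is regarded as the integral
current space $(M,d_M,\int_M)$. Since $d_\E\le d_{\sphere^m}\le\frac\pi2d_\E$, the
triple $M_\infty$ is an integral current space too. By definition \cite{SW},
$d_\Fm(M,M_\infty)$ is the infimum of $\mass(A)+\mass(B)$ over all complete metric
spaces $Z$, all distance preserving maps
\[
\varphi:(M,d_M)\to Z,\qquad \psi:(\sphere^m,d_\E)\to Z,
\]
and all integral currents $A,B$ on $Z$, of dimensions $m$ and $m+1$, such that
\begin{equation}\label{E:flat}
\varphi_\#\cur{M}-\psi_\#\cur{\sphere^m}=A+\partial B.
\end{equation}

\subsection{Review of conformal cylinders}

The cylinder $\R\times\sphere^{m-1}$ has scalar curvature $(m-1)(m-2)$. By the
formula for a conformal change of metric \cite[Theorem 1.159]{Besse}, the metric
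$e^{2w(s)}(ds^2+g_{\sphere^{m-1}})$ has scalar curvature
\begin{equation}\label{E:conformal}
R=(m-1)\,e^{-2w}\big((m-2)(1-(w')^2)-2w''\big).
\end{equation}
The \emph{Mercator coordinates} about $p\in\sphere^m$ are given by
\[
(s,\theta)\mapsto(\tanh s)\,p+(\sech s)\,\theta,
\]
where $s\in\R$ and $\theta$ is a unit vector orthogonal to $p$. In these coordinates
the round metric is $\sech^2s\,(ds^2+g_{\sphere^{m-1}})$. For $0<\rho<\pi/2$, the
punctured ball $B_p(\rho)\setminus\{p\}$ is the region $\{s>a\}$, where $a>0$ is
determined by $\sech a=\sin\rho$.

\section{Filling by a straight-line homotopy}\label{S:filling}

The following estimate asks nothing of $M$ outside $W$ except that it have small
volume.

\begin{thm}\label{T:filling}
Let $M$ be a closed connected oriented Riemannian $m$-manifold. Let
$W\subset\sphere^m$ be a compact connected domain with smooth boundary, identified
with a domain in $M$ by a diffeomorphism that preserves the orientation and the
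metric tensor. Suppose that $\delta>0$ and
\begin{equation}\label{E:close}
\big|\,d_M(x,y)-|x-y|\,\big|\le\delta\qquad\text{for all }x,y\in W.
\end{equation}
Then
\[
d_\Fm(M,M_\infty)\le\vol(M\setminus W)+\vol(\sphere^m\setminus W)
+2^m\delta\,\big(\vol(W)+\vol(\partial W)\big).
\]
\end{thm}

\begin{proof}
\emph{The common space.} On the disjoint union $X=M\sqcup\sphere^m$, let $D$ equal
$d_M$ on $M$ and $d_\E$ on $\sphere^m$, and put
\[
D(x,z)=D(z,x)=\delta+\min_{w\in W}\big(d_M(x,w)+|w-z|\big)
\qquad(x\in M,\ z\in\sphere^m).
\]
This is a metric. Indeed, let $x,x'\in M$ and $z\in\sphere^m$. Clearly
$|D(x,z)-D(x',z)|\le d_M(x,x')$. If $w,w'$ attain the minima for $x,x'$, then
\eqref{E:close} gives
\[
d_M(x,x')\le d_M(x,w)+|w-w'|+\delta+d_M(w',x')\le D(x,z)+D(x',z).
\]
Triangles with two vertices in $\sphere^m$ are handled by exchanging the roles of the
two spaces.

The map $x\mapsto D(x,\cdot)$ embeds $X$ in the Banach space $Z=C(X)$, with the
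supremum norm, and preserves distances. Let $\varphi$ and $\psi$ be its restrictions
to $M$ and $\sphere^m$. Then $\|\varphi(w)-\psi(w)\|=\delta$ for every $w\in W$.

\emph{The filling.} Define $H:[0,\delta]\times W\to Z$ by
\[
H(t,w)=\Big(1-\frac t\delta\Big)\psi(w)+\frac t\delta\,\varphi(w).
\]
Both $\varphi$ and $\psi$ are $1$-Lipschitz for the length distance $d_W$, so
\[
\|H(t,w)-H(t',w')\|\le|t-t'|+d_W(w,w').
\]
Thus $H$ is $\sqrt2$-Lipschitz on the Riemannian product. Set
\[
B=H_\#\cur{[0,\delta]\times W},\qquad C=H_\#\cur{[0,\delta]\times\partial W}.
\]
By \eqref{E:push}, $\partial B=\varphi_\#\cur{W}-\psi_\#\cur{W}-C$. Hence
\eqref{E:flat} holds with
\[
A=C+\varphi_\#\cur{\overline{M\setminus W}}
-\psi_\#\cur{\overline{\sphere^m\setminus W}}.
\]
The mass bound in \eqref{E:push} gives
\begin{align*}
\mass(B)&\le2^{(m+1)/2}\delta\vol(W),\\
\mass(A)&\le2^{m/2}\delta\vol(\partial W)+\vol(M\setminus W)
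+\vol(\sphere^m\setminus W).
\end{align*}
Adding these proves the theorem.
\end{proof}

\section{Constructing spheres with tunnels}\label{S:construction}

\subsection{An explicit tunnel}

Fix once and for all a smooth function $h:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{E:h}
h(t)=t\ \text{ for }t\le\tfrac32,\qquad
h(t)=0\ \text{ for }t\ge9,\qquad
-\tfrac13\le h'\le1.
\end{equation}
For example, round off the two corners of the piecewise linear function that rises
from $(0,0)$ to $(2,2)$, falls to $(8,0)$, and then stays at zero.

\begin{lem}\label{L:tunnel}
Let $m\ge2$ and let $p\ne q$ be points of $\sphere^m$. For all sufficiently small
$\rho>0$, the balls $B_p(\rho)$ and $B_q(\rho)$ can be replaced by a tunnel
$U\cong[0,1]\times\sphere^{m-1}$, so that the round metric and the orientation extend
smoothly over $U$ and the following hold.
\begin{enumerate}
\item If $m\ge3$, then $U$ has positive scalar curvature.
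\item Every curve in $U$ with endpoints $x,y\in\partial U\subset\sphere^m$ has length
at least $|x-y|$.
\item $\diam(U)\le|p-q|+6\rho$ and $\vol(U)\le3\rho^{m-1}\vol(\sphere^{m-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\rho<\frac12$ so small that the closures of the two balls are disjoint, and
define $a>0$ by $\sech a=\sin\rho$. For $s\ge0$ put
\begin{equation}\label{E:r}
\phi(s)=a\,h(s/a),\qquad r(s)=\exp\Big(-\int_0^s\tanh\phi(\sigma)\,d\sigma\Big).
\end{equation}
By \eqref{E:h}, $r(s)=\sech s$ on $[0,\frac32a]$, and $r$ is a positive constant on
$[9a,\infty)$. Since $0\le\phi(s)\le s$, we also have
\begin{equation}\label{E:rbounds}
\sech s\le r(s)\le\sech a\le\rho\qquad\text{for }s\ge a.
\end{equation}
Let $\ell=|p-q|+2\rho$. As $\rho\to0$ we have $a\to\infty$, and therefore
$\int_a^{9a}r\,ds\le8a\sech a\to0$. So for small $\rho$ there is a $b>9a$ with
$\int_a^br\,ds=\ell/2$.

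In each of the two balls, using Mercator coordinates about its center, discard the
cap $\{s>b\}$ and give the annulus $\{a\le s\le b\}$ the metric
\[
g=r(s)^2\,(ds^2+g_{\sphere^{m-1}}).
\]
Near $s=a$ this is the round metric. Near $s=b$ it is a product cylinder, of the same
radius for both balls. Glue the two spheres $\{s=b\}$ by an isometry that reverses
their boundary orientations. The two annuli then form a tunnel $U$ over which the
metric and the orientation extend smoothly.

(1) For $w=\log r$ we have $w'=-\tanh\phi$. Hence $1-(w')^2=\sech^2\phi$ and
$w''=-\phi'\sech^2\phi$, and \eqref{E:conformal} becomes
\begin{equation}\label{E:R}
R=\frac{(m-1)(m-2+2\phi')}{(r\cosh\phi)^2}.
\end{equation}
This is positive for $m\ge3$, because $\phi'(s)=h'(s/a)\ge-\frac13$.

(2) The middle sphere $\{s=b\}$ is at distance $\ell/2$ from $\partial U$. So a curve
that meets it has length at least $\ell\ge|x-y|$. A curve that misses it stays in one
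of the two annuli. There $g$ dominates the round metric by \eqref{E:rbounds}, so the
curve has length at least $d_{\sphere^m}(x,y)\ge|x-y|$.

(3) In the arclength variable $dt=r\,ds$, the tunnel is $[0,\ell]\times\sphere^{m-1}$
with metric $dt^2+r^2g_{\sphere^{m-1}}$, and $r\le\rho$. Thus
$\diam(U)\le\ell+\pi\rho$ and $\vol(U)\le\ell\rho^{m-1}\vol(\sphere^{m-1})$, where
$\ell\le3$.
\end{proof}

\subsection{The manifolds $M_{\vare,\rho}$}

Fix $\vare>0$. By compactness of $\sphere^m\times\sphere^m$, there are finitely many
pairs $(p_1,q_1),\dots,(p_K,q_K)$ such that for all $x,y\in\sphere^m$,
\begin{equation}\label{E:net}
d_{\sphere^m}(x,p_i)<\vare\quad\text{and}\quad d_{\sphere^m}(y,q_i)<\vare
\qquad\text{for some }i.
\end{equation}
Starting from an $\vare/2$-net and perturbing it, we may take all $2K$ points to be
distinct.

\begin{defn}\label{D:M}
Let $\rho\le\vare/6$ be so small that the balls of radius $\rho$ about these $2K$
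points have disjoint closures and that Lemma~\ref{L:tunnel} applies to each pair.
Let $U_i$ be the tunnel for $(p_i,q_i)$, and set
\[
W=\sphere^m\setminus\bigcup_{i=1}^K\big(B_{p_i}(\rho)\cup B_{q_i}(\rho)\big),
\qquad
M_{\vare,\rho}=W\cup U_1\cup\dots\cup U_K.
\]
\end{defn}

Since $m\ge2$, the domain $W$ is connected. So $M_{\vare,\rho}$ is a closed connected
oriented Riemannian manifold. By Lemma~\ref{L:tunnel}(1), it has positive scalar
curvature if $m\ge3$.

\section{Intrinsic flat convergence}\label{S:convergence}

\subsection{Distances on $W$ are almost chordal}

\begin{prop}\label{P:dist}
Let $M=M_{\vare,\rho}$. For all $x,y\in W$,
\[
|x-y|\le d_M(x,y)\le|x-y|+7\vare.
\]
\end{prop}

\begin{proof}
By continuity we may assume that $x$ and $y$ are interior points of $W$. Then
$d_M(x,y)$ is the infimum of the lengths of smooth curves from $x$ to $y$ that are
transverse to $\partial W$. Such a curve is cut by $\partial W$ into finitely many
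arcs, each lying in $W$ or in a single tunnel, and each with endpoints in $W$. Every
one of these arcs is at least as long as the chord between its endpoints. This is
clear in $W$, and in a tunnel it is Lemma~\ref{L:tunnel}(2). The triangle inequality
in $\E^{m+1}$ gives the lower bound.

For the upper bound, choose $i$ as in \eqref{E:net}. Follow a shortest great circle
arc from $x$ toward $p_i$ until it reaches $\partial B_{p_i}(\rho)$. Whenever this arc
crosses another removed ball, replace the crossing by a shortest arc on the boundary
of that ball. That boundary is a round sphere of dimension $m-1\ge1$, so the new arc
is at most $\pi/2$ times as long as its chord, and hence at most $\pi/2$ times as long
as the crossing. We obtain a curve in $W$ from $x$ to $U_i$ of length less than
$2\vare$. There is likewise such a curve from $y$ to $U_i$. By
Lemma~\ref{L:tunnel}(3),
\[
d_M(x,y)\le4\vare+|p_i-q_i|+6\rho\le|x-y|+6\vare+6\rho\le|x-y|+7\vare.\qedhere
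\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By Proposition~\ref{P:dist}, Theorem~\ref{T:filling} applies to $M_{\vare,\rho}$ with
$\delta=7\vare$. Keep $\vare$ and the $K$ pairs fixed, and let $\rho\to0$. Then
$\vol(\sphere^m\setminus W)$ and $\vol(\partial W)$ tend to zero, as does
$\vol(M_{\vare,\rho}\setminus W)$ by Lemma~\ref{L:tunnel}(3). So for sufficiently
small $\rho$,
\[
d_\Fm(M_{\vare,\rho},M_\infty)\le2^{m+3}\,\vare\,\vol(\sphere^m).
\]
Let $M_j$ be such a manifold for $\vare=1/j$. Then $d_\Fm(M_j,M_\infty)\to0$, and each
$M_j$ has positive scalar curvature if $m\ge3$. \qed

\medskip

The two remarks below are not needed for Theorem~\ref{T:main}. They show that the same
construction gives the refinements of \cite{Swe} and \cite{KS} when the base manifold
is the round sphere.

\begin{rmrk}
For $m\ge3$ one can arrange that $\inf R_{M_j}\to m(m-1)$, as in
\cite[Theorem 8.1]{Swe}. Put $F=r\cosh\phi$. Then $F(0)=1$ and
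$(\log F)'=-(1-\phi')\tanh\phi\le0$. Given $\eta\in(0,1)$, let $t_\eta$ be the first
point at which $h'=1-\eta$. For $s\le at_\eta$, formula \eqref{E:R} gives
$R\ge(m-1)(m-2\eta)$. For $s\ge at_\eta$ and $a\ge1$ we have $F\le e^{-ca}$, where
\[
c=\int_0^{t_\eta}(1-h')\tanh h\,dt>0,
\]
and so $R\ge\frac13(m-1)e^{2ca}$. Thus $R\ge(m-1)(m-2\eta)$ on all of
$M_{\vare,\rho}$ once $\rho$ is small enough.
\end{rmrk}

\begin{rmrk}
Let $d$ be any distance on $\sphere^m$ with
$\lambda\,d_{\sphere^m}\le d\le d_{\sphere^m}$ for some $\lambda>0$.
Theorem~\ref{T:filling}, Lemma~\ref{L:tunnel}, and Proposition~\ref{P:dist} hold with
$d$ in place of $d_\E$, by the same proofs. The only change is that now
$\ell=d(p,q)+2\rho\le5$, which alters the constant in the volume bound. Hence
Theorem~\ref{T:main} holds with limit $(\sphere^m,d,\int_{\sphere^m})$; compare
\cite{KS}.
\end{rmrk}

\end{document}
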